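\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Av}{\mathrm{E}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Generic escape to infinity for a system of coupled asymmetric oscillators at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small
{\bf Abstract.} We study the resonant system
\[
\left\{\begin{array}{l}
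\ddot{x}_1+a_1x_1^+-b_1x^-_1+\e\phi_1(x_2)=p_1(t)\\[4pt]
\ddot{x}_2+a_2x_2^+-b_2x^-_2+\e\phi_2(x_1)=p_2(t),
\end{array}\right.
\qquad \frac{1}{\sqrt{a_i}}+\frac{1}{\sqrt{b_i}}=\frac{2}{n_i},\quad n_i\in\mathbb{N},
\]
with $2\pi$-periodic forcing and bounded coupling terms which are effective in both directions. For an open and dense set of forcing terms, we prove that the proportion of large solutions tending to infinity as $t\to\pm\infty$ converges to one as $\e\to0$, $\e\neq0$. The resonance function is not required to vanish. In particular, the boundedness theorem for a single asymmetric oscillator is destroyed by an arbitrarily weak coupling. For couplings of any size, a positive proportion of the solutions escapes for generic forcing terms among those whose resonance function has nowhere vanishing components. The proof combines a second order drift of the ratio of the amplitudes with a flux argument for the Poincar\'e map.
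\medbreak
\noindent
{\bf Keywords.} Coupled oscillators, resonance, escaping solutions, Littlewood's problem, wandering sets.

\noindent
{\bf AMS Subject Classification.} 34C11, 34C15, 37A40.
\end{quote}

\section{Introduction}

This paper is about the size of the set of unbounded solutions of
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\ddot{x}_1+a_1x_1^+-b_1x^-_1+\e\phi_1(x_2)=p_1(t)\\[4pt]
\ddot{x}_2+a_2x_2^+-b_2x^-_2+\e\phi_2(x_1)=p_2(t).
\end{array}\right.
\end{equation}
Here $x^\pm=\max\{\pm x,0\}$, $\e$ is a real parameter, the functions $p_i$ are continuous and $2\pi$-periodic, and the functions $\phi_i$ are locally Lipschitz continuous, with finite limits $\phi_i(\pm\infty)$. Both oscillators are at resonance, possibly on different curves of the Fu\v{c}\'ik spectrum: $a_i,b_i>0$ and
\begin{equation}\label{res}
\frac{1}{\sqrt{a_i}}+\frac{1}{\sqrt{b_i}}=\frac{2}{n_i},\qquad n_i\in\mathbb{N},\quad i=1,2.
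\end{equation}

For a single resonant oscillator $\ddot x+ax^+-bx^-=p(t)$, the behavior of large solutions is governed by a periodic function $\Phi$, the resonance function of Dancer \cite{Dan}, through the following alternative.
\begin{itemize}
\item If $\Phi$ has zeros, all of them simple, then every large solution is unbounded in the past or in the future (Alonso and Ortega \cite{AO98}).
\item If $\Phi$ has no zeros and $p$ is smooth, then every solution is bounded (Liu \cite{Liu}, following work of Ortega \cite{Ort96}).
\end{itemize}
When $a\ne b$, each case occurs on a nonempty open set of smooth forcing terms, and the union of the two sets is dense. See \cite{FM,Fon,Maw} for extensions, and \cite{LL} with its references for recent progress on the degenerate cases.

Much less is known for systems. Boscaggin, Dambrosio and Papini treated perturbations of linear oscillators in \cite{BDP22}. In \cite{BDP24}, which is the starting point of the present work, they considered \eqref{sys} with $n_1=n_2$ and introduced a resonance function $L=(L_1,L_2)$ on the two-dimensional torus. They proved that a zero of $L$ at which the Jacobian matrix satisfies certain inequalities produces a set of unbounded solutions of infinite measure. This result is local, and they pointed to the description of the large solutions as a whole as a difficult open problem. Moreover, it gives no information when $L$ has no zeros, which is the case where the scalar theory suggests boundedness. We are not aware of any result on the boundedness problem for \eqref{sys} in that case.

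Our purpose is to address both questions. It turns out that the scalar alternative disappears: \emph{for generic forcing and weak coupling, nearly all large solutions escape to infinity, whether or not $L$ has zeros.} To be precise, write $z=(x_1,\dot x_1,x_2,\dot x_2)$, let $B_R\subset\R^4$ be the ball of radius $R$ centered at the origin, and set
\begin{equation}\label{defE}
\E=\Big\{z(0):\ \lim_{t\to\pm\infty}|z(t)|=+\infty\Big\},\qquad
d(\e,p)=\liminf_{R\to+\infty}\frac{|\E\cap B_R|}{|B_R|}.
\end{equation}
Assume that the coupling is effective in both directions; for $n_1=n_2$, this just means $\phi_i(+\infty)\neq\phi_i(-\infty)$ for $i=1,2$. We prove that, for $p=(p_1,p_2)$ in an explicit open and dense set,
\[
\lim_{\e\to0,\ \e\neq0}d(\e,p)=1.
\]
This includes trigonometric polynomials $p$ for which all the solutions are bounded when $\e=0$. The paper is organized as follows.

In Section \ref{sec2} we recall the expansion of the Poincar\'e map at infinity. We then associate two explicit integrals, $\Delta$ and $\Gamma$, with resonance functions whose components do not vanish, and we show that they are not identically zero.

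In Section \ref{sec3} we describe the mechanism of escape. System \eqref{sys} preserves volume, but in general it is not Hamiltonian, and the ratio of the two amplitudes can drift. This produces cones in $\R^4$, which we call gates, that large solutions cross in one direction only. A solution can cross back only inside a fixed ball, so conservation of volume forces most of the solutions in a gate to escape (Theorem \ref{th-flux}). For small $\e$, the drift is $\e^2D(m)$ to leading order, where $m$ is the ratio of the slow frequencies of the two oscillators. The function $D$ is given by a series with small divisors. We observe that it is the boundary value of a holomorphic function, so that the single condition $\Delta\neq0$ implies $D(m)\ne0$ for almost every $m$. As a result, the gates fill nearly all of the phase space (Proposition \ref{prop-weak}). The use of wandering sets goes back to Hopf and is familiar in acceleration problems (see, e.g., \cite{DS}). The flux count is in the spirit of \cite{MMP}, and our gates are approximate versions of the translated curves of R\"ussmann \cite{Rus}.

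Section \ref{sec4} contains the main result, Theorem \ref{th-main}, and two companions. Theorem \ref{th-zeros} extends the global theorem of \cite{AO98} to weakly coupled systems. This is the easier half of the picture, and it adapts the Lyapunov function method of \cite{AO96,BDP22}. Theorem \ref{th-strong} holds for couplings of any size: if $L_1$ and $L_2$ do not vanish, then the generic condition $\Gamma\ne0$ gives $d(\e,p)>0$.

Some questions remain open. When $L$ has no zeros, we do not know whether $d(\e,p)$ equals one for a fixed small $\e$, nor the true rate of escape (cf.\ Remark \ref{rem-rate}), nor what happens with three or more oscillators. We also do not treat strong couplings for which $L_1$ or $L_2$ changes sign.

\medbreak
\noindent
\textbf{Notation.} We always have $\{i,j\}=\{1,2\}$. The symbol $|\cdot|$ denotes both the Euclidean norm and the Lebesgue measure, and $\partial_i$ is the derivative with respect to the $i$-th angle. The space $\mathcal P$ of continuous $2\pi$-periodic pairs $p=(p_1,p_2)$ carries the uniform norm.

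\section{The resonance function: preliminary estimates}\label{sec2}

\subsection{The asymmetric cosine and the coupling functions}

Let $C_i$ be the solution of $\ddot x+a_ix^+-b_ix^-=0$ with $C_i(0)=1$, $C_i'(0)=0$. It is even and has minimal period $\tau_i=2\pi/n_i$. On $[-\tau_i/2,\tau_i/2]$ it is positive exactly for $|t|<\pi/(2\sqrt{a_i})$. Moreover, $C_i''$ is Lipschitz continuous and
\begin{equation}\label{energy}
(C_i')^2-C_iC_i''=a_i.
\end{equation}
Let $\phi_i^\infty(x)=\phi_i(\pm\infty)$ for $\pm x>0$, and define
\[
\Phi_i(s)=-\frac{1}{2\pi a_i}\int_0^{2\pi}C_i(t+s)\,p_i(t)\,dt,\qquad
\Lambda_i(s)=\frac{1}{2\pi a_i}\int_0^{2\pi}C_i(t+s)\,\phi_i^\infty(C_j(t))\,dt .
\]
These functions are of class $C^3$, and the linear map $p_i\mapsto\Phi_i$ is continuous with values in $C^3$. The function $\Phi_i$ is $\tau_i$-periodic, while $\Lambda_i$ has both $\tau_1$ and $\tau_2$ as periods. Up to normalization, the resonance function of \cite{BDP24} is $L=(L_1,L_2)$, where
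\[
L_i(\theta)=\Phi_i(\theta_i)+\e\Lambda_i(\theta_i-\theta_j),\qquad
\theta\in\T:=(\R/\tau_1\Z)\times(\R/\tau_2\Z).
\]
We say that the coupling is \emph{effective} if
\begin{equation}\label{H}
\text{neither $\Lambda_1$ nor $\Lambda_2$ is constant.}
\end{equation}
Let $\mathcal T_i$ be the space of real trigonometric polynomials of degree at most two in the variable $n_is$.

\begin{lemma}\label{lem-fourier}
\begin{itemize}
\item[(i)] If $a_i\neq b_i$, the map $p_i\mapsto\Phi_i$ sends $\mathcal T_i$ onto itself. If $a_i=b_i$, the function $\Lambda_i$ has zero mean and $\Phi_i$ ranges over the linear span of $\cos n_is$ and $\sin n_is$.
\item[(ii)] If $n_1=n_2$, or if $\sqrt{a_1}$ and $\sqrt{a_2}$ are irrational, then \eqref{H} holds if and only if $\phi_i(+\infty)\ne\phi_i(-\infty)$ for $i=1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a_i=b_i$, then $C_i(t)=\cos n_it$ and (i) is clear. Let $a_i\ne b_i$, drop the index, and put $\omega=n/\sqrt a$. Then $\omega\in(0,2)\setminus\{1\}$ and $n/\sqrt b=2-\omega$. Integrating separately where $C$ is positive and negative, we find (cf.\ \cite[Lemma 4.2]{AO98})
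\begin{equation}\label{coef}
\int_0^{\tau/2}C(t)\cos(hnt)\,dt=\frac{b-a}{b\sqrt a}\;
\frac{\cos(h\omega\pi/2)}{(1-h^2\omega^2)\,(1-h^2(2-\omega)^2)},\qquad h=0,1,2,\dots,
\end{equation}
where the right-hand side is extended by continuity in $\omega$. It is nonzero for $h=0,1$. For $h=2$, the simple zeros $\omega=1/2$ and $\omega=3/2$ of the cosine are cancelled by the denominator, so it is nonzero again. This proves (i).

If $\nu$ is a common multiple of $n_1$ and $n_2$, the Fourier coefficient of $\Lambda_i$ at frequency $\nu$ is a nonzero multiple of
\[
\big(\phi_i(+\infty)-\phi_i(-\infty)\big)\,\sin\frac{\nu\pi}{2\sqrt{a_j}}\,\int_0^{\tau_i/2}C_i(t)\cos\nu t\,dt.
\]
The last two factors are nonzero for $\nu=n_1$ if $n_1=n_2$, and for $\nu=n_1n_2$ in the irrational case. Conversely, $\Lambda_i$ is constant if $\phi_i^\infty$ is.
\end{proof}

\subsection{The Poincar\'e map at infinity}

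Fix $\e$ and $p$. The solutions of \eqref{sys} are unique and globally defined. The associated vector field is locally Lipschitz and divergence free, so the Poincar\'e map $P:z(0)\mapsto z(2\pi)$ is a homeomorphism of $\R^4$ which preserves the Lebesgue measure. The solutions of the unforced and uncoupled system are $2\pi$-periodic, and Gronwall's lemma gives a constant $M$ such that
\begin{equation}\label{disp}
|P^{\pm1}z-z|\le M,\qquad z\in\R^4.
\end{equation}
We use the rotating coordinates
\[
x_i=r_iC_i(t+\theta_i),\qquad \dot x_i=r_iC_i'(t+\theta_i),\qquad r_i\ge0,\quad\theta\in\T.
\]
They are the same at all times $t\in2\pi\Z$, and we use them as coordinates on the domain of $P$. By \eqref{energy}, as long as $r_i>0$,
\begin{equation}\label{polar}
\dot\theta_i=-\frac{C_i(t+\theta_i)\,e_i(t)}{a_ir_i},\qquad
\dot r_i=\frac{C_i'(t+\theta_i)\,e_i(t)}{a_i},\qquad e_i(t):=p_i(t)-\e\phi_i(x_j(t)).
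\end{equation}
In particular, $r_i(t)$ is Lipschitz continuous, with a constant independent of the solution. Since $|z|$ is comparable to $r_1+r_2$, we have $z\in\E$ if and only if $|P^kz|\to+\infty$ as $k\to\pm\infty$. The set $\E$ is Borel and $P$-invariant.

The next lemma is proved in \cite{BDP24} for $n_1=n_2$. We include the short argument.

\begin{lemma}\label{lem-exp}
Let $(\tilde\theta,\tilde r)=P(\theta,r)$. As $\min\{r_1,r_2\}\to+\infty$, uniformly in $\theta$,
\[
\tilde\theta_i=\theta_i+\frac{2\pi}{r_i}\big(L_i(\theta)+o(1)\big),\qquad
\tilde r_i=r_i-2\pi\,\partial_iL_i(\theta)+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{polar}, on $[0,2\pi]$ we have $r_i(t)=r_i+O(1)$ and $\theta_i(t)=\theta_i+O(1/r_i)$. Hence $x_j(t)=r_jC_j(t+\theta_j)+O(1)$. Since $C_j$ has finitely many zeros in a period and $\phi_i$ is bounded, $\phi_i(x_j(t))-\phi_i^\infty(C_j(t+\theta_j))$ tends to zero in $L^1(0,2\pi)$, uniformly in $\theta$. It remains to integrate \eqref{polar}.
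\end{proof}

Thus, when both amplitudes are large, $P$ is close to the time-$2\pi$ map of the \emph{averaged system}
\begin{equation}\label{avg}
\dot\theta_i=\frac{L_i(\theta)}{r_i},\qquad \dot r_i=-\partial_iL_i(\theta),\qquad i=1,2.
\end{equation}

\subsection{Two integrals associated with nonvanishing resonance functions}

When $L_1$ and $L_2$ have no zeros, we define
\begin{equation}\label{Gamma}
\Gamma(\e,p)=\int_0^{\tau_2}\frac{\int_0^{\tau_1}L_2\,L_1^{-3}\,\partial_2L_1\,d\theta_1}{\int_0^{\tau_1}L_2\,L_1^{-2}\,d\theta_1}\,d\theta_2 .
\end{equation}
When $\Phi_1$ and $\Phi_2$ have no zeros, we put
\[
h_i(\theta)=\frac{\Lambda_i(\theta_i-\theta_j)}{\Phi_i(\theta_i)},\qquad\text{so that}\quad L_i=\Phi_i\,(1+\e h_i).
\]
Let $\mu$ be the probability measure on $\R/\tau_1\Z$ whose density is proportional to $\Phi_1^{-2}$. We denote by $\Av$ the integral in $\theta_1$ with respect to $\mu$, write $\Cov(u,v)=\Av(uv)-\Av u\,\Av v$, and define
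\begin{equation}\label{Delta}
\Delta(p)=\int_0^{\tau_2}\Cov(h_2,\partial_2h_1)\,d\theta_2 .
\end{equation}
Both $\Gamma(\e,\cdot)$ and $\Delta$ are continuous on their domains, which are open subsets of $\mathcal P$. They are real analytic along each segment contained in these domains, since all the integrands depend holomorphically on the parameter of the segment in a complex neighborhood of it.

\begin{lemma}\label{lem-GD}
If $\Phi_1$ and $\Phi_2$ have no zeros, then $\Gamma(\e,p)=\e^2\Delta(p)+O(\e^3)$ as $\e\to0$.
\end{lemma}

\begin{proof}
The quotient in \eqref{Gamma} is
\begin{align*}
\e\,\frac{\Av\big[(1+\e h_2)(1+\e h_1)^{-3}\partial_2h_1\big]}{\Av\big[(1+\e h_2)(1+\e h_1)^{-2}\big]}
={}&\e^2\Cov(h_2,\partial_2h_1)\\
&+\partial_2\Big(\e\,\Av h_1-\tfrac32\e^2\,\Av(h_1^2)+\e^2(\Av h_1)^2\Big)+O(\e^3),
\end{align*}
and the exact derivative integrates to zero.
\end{proof}

\begin{lemma}\label{lem-nonzero}
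Assume \eqref{H} and $a_i\ne b_i$ for $i=1,2$. For every $\sigma_1,\sigma_2\in\{-1,1\}$ there is $p^*\in\mathcal T_1\times\mathcal T_2$ such that $\sigma_1\Phi_1>0$, $\sigma_2\Phi_2>0$ and $\Delta(p^*)\neq0$.
\end{lemma}

\begin{proof}
Changing the sign of $p_i$ changes the signs of $\Phi_i$ and $\Delta$, so we may take $\sigma_1=\sigma_2=1$. By Lemma \ref{lem-fourier}, we are free to prescribe $\Phi_i\in\mathcal T_i$. We have
\[
\Delta=-\int_0^{\tau_2}\frac{J(\theta_2)}{\Phi_2(\theta_2)}\,d\theta_2,\qquad
J(\theta_2)=\Cov\Big(\Lambda_2(\theta_2-\theta_1),\frac{\Lambda_1'(\theta_1-\theta_2)}{\Phi_1(\theta_1)}\Big),
\]
where $J$ is continuous and does not depend on $\Phi_2$.

By \eqref{H}, the $\tau_1$-periodic functions $u(s)=\Lambda_2(-s)$ and $v(s)=\Lambda_1'(s)$ are not constant. Hence there are $s_1,s_2$ with $u(s_1)\neq u(s_2)$ and $v(s_1)\neq v(s_2)$. Indeed, take two points separated by $u$. If $v$ has the same value at both, take a third point where $v$ has another value, and pair it with one of the first two at which $u$ differs. For $\delta>0$, let
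\[
\Phi_1(s)=\delta+\big(1-\cos n_1(s-s_1)\big)\big(1-\cos n_1(s-s_2)\big),
\]
and let $\mu'$ be the probability measure with density proportional to $\Phi_1^{-3}$. Then
\[
\frac{J(0)}{\Av(1/\Phi_1)}=\int uv\,d\mu'-\int u\,d\mu\int v\,d\mu'.
\]
As $\delta\to0$, both $\mu$ and $\mu'$ concentrate on $\{s_1,s_2\}$. They are invariant under the reflection $s\mapsto s_1+s_2-s$, so each of the two points receives mass $1/2$ in the limit. The right-hand side therefore tends to $\frac14(u(s_1)-u(s_2))(v(s_1)-v(s_2))\neq0$. Fix $\delta$ such that $J(0)\neq0$, and let $\Phi_2(s)=\delta'+1-\cos n_2s$. As $\delta'\to0^+$, we have $\Delta/\int_0^{\tau_2}\Phi_2^{-1}\to-J(0)$, and the lemma follows.
\end{proof}

\section{Dynamics of the Poincar\'e map}\label{sec3}

\subsection{Gates and escaping orbits}

A Borel set $W$ is \emph{wandering} if the sets $P^kW$, $k\in\Z$, are pairwise disjoint. The following fact is classical.

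\begin{lemma}\label{lem-wander}
Almost every point of a wandering set belongs to $\E$. The same holds for almost every $z$ such that $|P^kz|\to+\infty$ in at least one time direction.
\end{lemma}

\begin{proof}
Let $W$ be wandering and let $N_R(z)$ be the number of $k\in\Z$ with $P^kz\in B_R$. Then
\begin{equation}\label{visits}
\int_WN_R(z)\,dz=\sum_{k\in\Z}|P^kW\cap B_R|\le|B_R|.
\end{equation}
So, for almost every $z\in W$, the number $N_R(z)$ is finite for all $R\in\mathbb N$, that is, $z\in\E$. An orbit which tends to infinity in the future meets one of the wandering sets $\{z\in B_R: P^kz\notin B_R\text{ for all }k\ge1\}$, $R\in\mathbb N$, and similarly in the past. This gives the second statement.
\end{proof}

Let $\M=\T\times(0,+\infty)$. For $z$ with $r_1r_2>0$, put $\Pi(z)=(\theta,\rho)\in\M$, where $\rho=r_2/r_1$. The map $\Pi$ is constant on rays, so
\[
\lambda(S)=\frac{|\Pi^{-1}(S)\cap B_R|}{|B_R|}
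\]
does not depend on $R$. It defines a probability measure on $\M$ with the same null sets as $d\theta\,d\rho$. The derivative of a function $U\in C^1(\M)$ along \eqref{avg} is $U^\bullet/r_1$, where
\[
U^\bullet=L_1\,\partial_1U+\rho^{-1}L_2\,\partial_2U+(\rho\,\partial_1L_1-\partial_2L_2)\,\partial_\rho U.
\]

\begin{Definition}
A \emph{gate} is a function $U\in C^1(\M)$ such that the set $K_U=\{|U|\le1\}$ is compact and $U^\bullet>0$ on $K_U$. We denote by $\OO=\OO(\e,p)$ the union of the open sets $\{|U|<1\}$ over all the gates $U$.
\end{Definition}

\begin{Theorem}\label{th-flux}
If $U$ is a gate, then
\begin{equation}\label{OR}
\big|\big(\Pi^{-1}(K_U)\cap B_R\big)\setminus\E\big|=O(R)\qquad\text{as }R\to+\infty.
\end{equation}
Consequently, $|(\Pi^{-1}(\OO)\cap B_R)\setminus\E|=o(|B_R|)$ and $d(\e,p)\ge\lambda(\OO)$.
\end{Theorem}

\begin{proof}
The proof of \eqref{OR} consists of three steps.

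\smallskip
\noindent
\textit{Step 1. Large orbits cross in one direction.} Since $K_U$ is compact and $\T$ is connected, $U$ has a constant sign for small $\rho$, and a constant sign for large $\rho$. We regard $U$ as a function of $z$ by means of $\Pi$. On the planes $r_2=0$ and $r_1=0$, with the origin removed, we give it the value $2$ or $-2$ according to its sign at the corresponding end of $\M$. We also set $U(0)=0$.

By Lemma \ref{lem-exp},
\[
U(Pz)-U(z)=\frac{2\pi}{r_1}\big(U^\bullet(\Pi z)+o(1)\big)\qquad\text{as }|z|\to+\infty,
\]
uniformly for $\Pi z$ in compact subsets of $\M$. We apply this on a compact neighborhood of $K_U$ where $U^\bullet>0$. Recalling \eqref{disp}, we find $c>0$ and $R_0\ge2M$ such that
\begin{equation}\label{step}
\frac{c}{|z|}\le\pm\big(U(P^{\pm1}z)-U(z)\big)\le1\qquad\text{if }|U(z)|\le1\text{ and }|z|\ge R_0 .
\end{equation}
The cones $\{U\ge1\}$ and $\{U\le0\}$ meet the unit sphere in disjoint compact sets. By \eqref{disp}, after increasing $R_0$, we thus have $U(Pz)>0$ whenever $U(z)\ge1$ and $|z|\ge R_0$. Setting $A=\{U>0\}$, we conclude that
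\[
X:=\{z\in A:\ Pz\notin A\}\subset B_{R_0}.
\]

\noindent
\textit{Step 2. Balance of the flux.} Let $Y=\{z\notin A: Pz\in A\}$. For $k\geq1$, let $Y_k$ be the set of the $z\in Y$ such that $Pz,\dots,P^kz\in A$ and $P^{k+1}z\notin A$. Let $Y_\infty$ be the rest of $Y$. The sets $P^kY_k$ are contained in $X$. They are pairwise disjoint, because $k$ is the first time at which the backward orbit of a point of $P^kY_k$ leaves $A$. Hence $\sum_k|Y_k|\le|B_{R_0}|$. The set $Y_\infty$ is wandering, since it is disjoint from $A$ and all its forward iterates lie in $A$. By Lemma \ref{lem-wander},
\begin{equation}\label{flux}
|Y\setminus\E|\le|B_{R_0}|.
\end{equation}

\noindent
\textit{Step 3. The crossing time.} Put $\kappa=e^{4M/c}$. Let $|z|\ge\kappa R_0$, $-1\le U(z)\le0$, and $z_l=P^lz$. Suppose that $-1\le U(z_l)\le0$ and $|z_l|\ge R_0$ for $0\le l<k$. By \eqref{step},
\[
|U(z_k)|\le1\qquad\text{and}\qquad\sum_{l<k}\frac{c}{|z_l|}\le U(z_k)-U(z_0)\le2.
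\]
By \eqref{disp}, we have $\big|\log|z_{l+1}|-\log|z_l|\big|\le2M/|z_l|$. Therefore $\kappa^{-1}|z|\le|z_l|\le\kappa|z|$ for $l\le k$. In particular, $|z_k|\ge R_0$ and $k\le2\kappa|z|/c$. By induction, there is a first $k\le2\kappa|z|/c$ with $U(z_k)>0$, and then $z_{k-1}\in Y$. If instead $0<U(z)\le1$, the same argument for $P^{-1}$ gives $z_{-k}\in Y$ for some $1\le k\le2\kappa|z|/c$. Thus
\[
\Pi^{-1}(K_U)\cap B_R\subset \overline{B}_{\kappa R_0}\cup\bigcup_{|k|\le2\kappa R/c}P^kY.
\]
Since $\E$ is invariant, \eqref{OR} follows from \eqref{flux}.

\smallskip
Finally, each compact subset of $\OO$ is covered by finitely many sets $K_U$, and $|B_R|$ is a multiple of $R^4$. The remaining statements follow by exhausting $\OO$ with compact sets.
\end{proof}

\subsection{Gates for couplings of any size}

Suppose that $L_1>0$, and use $y=\rho/L_1=r_2/(r_1L_1)$ in place of $\rho$ as a coordinate on $\M$. Along \eqref{avg} we have $\frac{d}{dt}(r_1L_1)=\rho^{-1}L_2\,\partial_2L_1$, and hence $\dot y=-\partial_2(L_1L_2)/(r_1L_1^2)$. It follows that $U^\bullet=L_1\,\D U$, where, in the coordinates $(\theta,y)$,
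\begin{equation}\label{red}
\D=\partial_1+\frac{F}{y}\,\partial_2-G\,\partial_y,\qquad
F=\frac{L_2}{L_1^2},\qquad G=\frac{\partial_2(L_1L_2)}{L_1^3}.
\end{equation}

\begin{proposition}\label{prop-strong}
If $L_1$ and $L_2$ have no zeros and $\Gamma(\e,p)\neq0$, then $\OO$ contains $\T\times[\rho_0,+\infty)$ for some $\rho_0>0$.
\end{proposition}

\begin{proof}
Replacing $(\theta_1,L_1)$ with $(-\theta_1,-L_1)$ changes neither the form of \eqref{avg} nor $\Gamma$, so we may assume $L_1>0$. Let $f(\theta_2)$ and $g(\theta_2)$ be the mean values of $F$ and $G$ with respect to $\theta_1$. The function $f$ has no zeros. Since $G=\partial_2F+3L_2L_1^{-3}\partial_2L_1$, the mean value of $g/f$ is $\gamma:=3\Gamma/\tau_2\neq0$. The function
\[
q(\theta_2)=\exp\int_0^{\theta_2}\Big(\frac gf-\gamma\Big)
\]
is positive and periodic, and $qg-q'f=\gamma qf$. Hence $qG-q'F-\gamma qf$ has zero mean in $\theta_1$, and it equals $\partial_1u$ for some $u\in C^1(\T)$. For $V=q(\theta_2)\,y+u(\theta)$ we obtain
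\[
\D V=-\gamma qf+\frac{F\,\partial_2u}{y}.
\]
So $\D V$ has a constant, nonzero sign for large $y$. For every sufficiently large constant $c$, one of the functions $\pm(V-c)$ is therefore a gate. The level sets $\{V=c\}$ obtained in this way cover all the points with $\rho$ large.
\end{proof}

\subsection{Gates for weak couplings}

We shall use the uniqueness theorem of Luzin and Privalov \cite[Chapter III]{Koo}: \emph{a holomorphic function on the upper half-plane which has nontangential limit zero at each point of a subset of $\R$ of positive measure is identically zero.}

\begin{proposition}\label{prop-weak}
Suppose that $\Phi_1$ and $\Phi_2$ have no zeros and $\Delta(p)\neq0$. Then, for almost every $\xi\in\M$, there is $\e_0(\xi)>0$ such that $\xi\in\OO(\e,p)$ for $0<|\e|<\e_0(\xi)$.
\end{proposition}

\begin{proof}
\textit{Step 1. A change of variables.} Let $\sigma_i$ be the sign of $\Phi_i$, and set
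\[
\psi_i=\sigma_i\int_0^{\theta_i}\frac{ds}{\Phi_i(s)^2},\qquad w_i=r_i\,|\Phi_i(\theta_i)|,\qquad
\ell_i=\int_0^{\tau_i}\frac{ds}{\Phi_i(s)^2}.
\]
The angle $\psi_i$ is defined modulo $\ell_i$. Along \eqref{avg},
\[
\dot\psi_i=\frac{L_i/\Phi_i}{w_i},\qquad
\dot w_i=\sigma_i\big(\Phi_i'L_i-\Phi_i\,\partial_{\theta_i}L_i\big)=-\partial_{\psi_i}\big(L_i/\Phi_i\big).
\]
This is again a system of the form \eqref{avg}, with $1+\e h_i$ in place of $L_i$. The change of variables is independent of $\e$ and commutes with the dilations of the amplitudes. Since the definition of a gate only involves the sign of the derivative along the averaged system, we may construct gates in the new variables.

For the rest of the proof, $\partial_i=\partial_{\psi_i}$, and $\langle\cdot\rangle$ is the mean value with respect to $\psi$. For small $\e$ we use \eqref{red}, with $y=w_2/(w_1(1+\e h_1))$ and
\begin{equation}\label{FG}
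\begin{gathered}
F=1+\e(h_2-2h_1)+O(\e^2),\qquad G=\e\,\partial_2(h_1+h_2)+\e^2G_2+O(\e^3),\\
G_2=\partial_2(h_1h_2)-3h_1\,\partial_2(h_1+h_2).
\end{gathered}
\end{equation}
To a point $\xi\in\M$ we associate the number $m=w_1/w_2$. It is enough to prove the conclusion for all the points whose $m$ lies outside a null subset of $(0,+\infty)$.

\smallskip
\noindent
\textit{Step 2. Small divisors.} Write $h_i=\sum_k\hat h_i(k)e^{\mathrm{i}k\cdot\psi}$, where $k$ runs over the lattice $\frac{2\pi}{\ell_1}\Z\times\frac{2\pi}{\ell_2}\Z$. For $k_2\neq0$, put
\[
m_k=-\frac{k_1}{k_2},\qquad c_k=\operatorname{Im}\big(\overline{\hat h_1(k)}\,\hat h_2(k)\big),\qquad
\eta_k=|k|\big(|\hat h_1(k)|+|\hat h_2(k)|\big).
\]
All the sums below are restricted to $k_2\ne0$. Since $h_i\in C^3$, H\"older's inequality gives
\[
\sum\eta_k^{3/4}\le\Big(\sum|k|^4\eta_k^2\Big)^{3/8}\Big(\sum|k|^{-12/5}\Big)^{5/8}<+\infty.
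\]
Hence $\sum\eta_k^{3/4}|m-m_k|^{-3/4}$ is a locally integrable function of $m$. It follows that, for almost every $m>0$,
\begin{equation}\label{good}
m\neq m_k\ \text{ for all }k,\qquad\text{and}\qquad\sum\frac{\eta_k}{|m-m_k|}<+\infty.
\end{equation}
For such an $m$, the real function
\[
u(\psi)=-\sum\frac{\hat h_1(k)+\hat h_2(k)}{m-m_k}\,e^{\mathrm{i}k\cdot\psi}
\]
is of class $C^1$ and solves
\begin{equation}\label{cohom}
(\partial_1+m\,\partial_2)u=-\partial_2(h_1+h_2).
\end{equation}

\noindent
\textit{Step 3. The drift.} Fix $m$ as in \eqref{good}, and define $s\in C^1(\M)$ by $y=1/m+\e\big(s+u(\psi)\big)$. For bounded $s$, we have by \eqref{FG}
\[
\frac Fy=m+\e\big(m(h_2-2h_1)-m^2(s+u)\big)+O(\e^2).
\]
In $\D s=-\partial_1u-(F/y)\,\partial_2u-G/\e$, the terms of order zero cancel by \eqref{cohom}. We are left with
\begin{equation}\label{Ds}
\D s=\e\big(Q_0(\psi)+s\,Q_1(\psi)\big)+O(\e^2),
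\end{equation}
uniformly for bounded $s$, where $Q_0$ and $Q_1$ are the continuous functions
\[
Q_0=-G_2-m(h_2-2h_1)\,\partial_2u+m^2u\,\partial_2u,\qquad Q_1=m^2\,\partial_2u.
\]
Clearly $\langle Q_1\rangle=0$ and $\langle Q_0\rangle=3\langle h_1\partial_2h_2\rangle-m\langle(h_2-2h_1)\partial_2u\rangle$. For real functions $v,\tilde v$ of class $C^1$, Parseval's identity reads $\langle v\,\partial_2\tilde v\rangle=-\sum k_2\operatorname{Im}\big(\overline{\hat v(k)}\,\hat{\tilde v}(k)\big)$. Thus
\[
\langle h_1\partial_2h_2\rangle=-\sum k_2c_k,\qquad
\langle(h_2-2h_1)\partial_2u\rangle=-3\sum\frac{k_2c_k}{m-m_k},
\]
and we obtain $\langle Q_0\rangle=D(m)$, where
\begin{equation}\label{defD}
D(\zeta):=3\sum\frac{k_2c_k\,m_k}{\zeta-m_k}=-3\sum\frac{k_1c_k}{\zeta-m_k}.
\end{equation}

\noindent
\textit{Step 4. The drift is nonzero almost everywhere.} The quantities $|k|\,|c_k|$ are bounded by a constant multiple of $\eta_k$, and $\sum\eta_k<+\infty$. So \eqref{defD} defines a holomorphic function on $\operatorname{Im}\zeta>0$. If $m$ satisfies \eqref{good} and $\zeta\to m$ nontangentially, then $|m-m_k|/|\zeta-m_k|$ is bounded uniformly in $k$, and $D(\zeta)\to D(m)$ by dominated convergence.

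On the other hand, $|m_k/(\mathrm{i}t-m_k)|\le1$ for $t>0$. By dominated convergence again,
\[
\lim_{t\to0^+}D(\mathrm{i}t)=-3\sum_{k_1\ne0}k_2c_k=-3\langle\tilde h_2\,\partial_2\tilde h_1\rangle,
\]
where $\tilde h_i$ is $h_i$ minus its mean value in $\psi_1$. Taking the mean in $\psi_1$ is the operation $\Av$ of Section \ref{sec2}. Moreover, $\partial_{\psi_2}=\sigma_2\Phi_2^2\,\partial_{\theta_2}$, and the mean in $\psi_2$ is the integral against $\ell_2^{-1}\Phi_2^{-2}d\theta_2$. Therefore, by \eqref{Delta},
\[
\lim_{t\to0^+}D(\mathrm{i}t)=-\frac{3\sigma_2}{\ell_2}\,\Delta(p)\neq0.
\]
Hence $D$ is not identically zero on the upper half-plane. By the Luzin--Privalov theorem, $D(m)\ne0$ for almost every $m>0$.

\smallskip
\noindent
\textit{Step 5. Construction of the gate.} Let $\xi$ be a point for which $m$ satisfies \eqref{good} and $D(m)\neq0$, and put $S=1+\|u\|_\infty+\|h_1\|_\infty/m$. Since $k_1+mk_2\neq0$ for all $k\neq0$, every trigonometric polynomial with zero mean is the image of another one under $\partial_1+m\partial_2$. Such polynomials approximate $Q_0-D(m)$ and $Q_1$ uniformly. So there are real trigonometric polynomials $v_0,v_1$, independent of $\e$, with
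\[
\|Q_0-D(m)-(\partial_1+m\partial_2)v_0\|_\infty+2S\,\|Q_1-(\partial_1+m\partial_2)v_1\|_\infty\le\tfrac12|D(m)|.
\]
Let $V=s-\e(v_0+s\,v_1)$. By \eqref{Ds}, for $|s|\le2S$,
\[
\big|\D V-\e D(m)\big|\le\tfrac12|\e D(m)|+O(\e^2).
\]
For small $\e\neq0$, the set $\{|V|\le S\}$ is contained in $\{|s|\le2S\}$, which is compact in $\M$. On this set $\D V$ has the sign of $\e D(m)$. Hence one of the functions $\pm V/S$ is a gate. Finally, at the point $\xi$ we have $y=1/(m(1+\e h_1))$, so that
\[
V(\xi)=-\frac{h_1}{m}-u+O(\e).
\]
Thus $|V(\xi)|<S$ for small $\e$, that is, $\xi\in\OO(\e,p)$.
\end{proof}

\section{The main results and some consequences}\label{sec4}

We keep the assumptions made in the Introduction on $a_i,b_i,\phi_i$ and $p_i$. Let $\mathcal G\subset\mathcal P$ be the set of the forcing terms satisfying one of the following conditions:
\begin{itemize}
\item[(a)] at least one of the functions $\Phi_1,\Phi_2$ has zeros, all of them simple;
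\item[(b)] $\Phi_1$ and $\Phi_2$ have no zeros, and $\Delta(p)\neq0$.
\end{itemize}

\begin{Theorem}\label{th-main}
Assume \eqref{res} and \eqref{H}. Then $\mathcal G$ is open and dense in $\mathcal P$, and for every $p\in\mathcal G$
\[
\lim_{\e\to0,\ \e\neq0}\ \liminf_{R\to+\infty}\frac{|\E\cap B_R|}{|B_R|}=1,
\]
where $\E$ is the set of the initial data of the solutions of \eqref{sys} such that $|z(t)|\to+\infty$ both as $t\to+\infty$ and as $t\to-\infty$.
\end{Theorem}

In case (a) we prove the following more precise statement, which does not require \eqref{H}.

\begin{Theorem}\label{th-zeros}
Suppose that $\Phi_i$ has zeros, all of them simple. Then there are $\e_0,R_1>0$ such that, for $|\e|\le\e_0$, every solution of \eqref{sys} with $r_i(0)\ge R_1$ satisfies
\[
\liminf_{t\to+\infty}\frac{r_i(t)}{|t|}>0\qquad\text{or}\qquad\liminf_{t\to-\infty}\frac{r_i(t)}{|t|}>0 .
\]
In particular, if both $\Phi_1$ and $\Phi_2$ have zeros, all of them simple, and $|\e|$ is small, then every solution with $|z(0)|$ large enough is unbounded in the past or in the future.
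\end{Theorem}

\begin{proof}[Proof of Theorem \ref{th-zeros}]
We drop the index $i$. We first find a $\tau$-periodic function $v$ of class $C^1$ such that
\begin{equation}\label{wronsk}
v'\Phi-v\Phi'>0\qquad\text{everywhere}.
\end{equation}
Since the zeros are simple, $(\Phi')^2-\Phi\Phi''+\kappa\Phi^2>0$ for a large $\kappa>0$. Let $\chi$ be a continuous $\tau$-periodic function with integral one over a period and $0\le\chi\le1/\delta$, supported within distance $\delta$ of one zero of $\Phi$ modulo $\tau$. Then $\Phi^2\chi=O(\delta)$. Let $\beta$ be a primitive of $\kappa(1-\tau\chi)$, which is periodic, and put $v=-\Phi'+\beta\Phi$. Then
\[
v'\Phi-v\Phi'=(\Phi')^2-\Phi\Phi''+\kappa\Phi^2-\kappa\tau\,\Phi^2\chi,
\]
and \eqref{wronsk} holds for small $\delta$.

Let $V=r\,v(\theta)$. By \eqref{polar}, we have $\dot V=a^{-1}e(t)\big(v(\theta)C'(t+\theta)-v'(\theta)C(t+\theta)\big)$. Since $\theta$ varies by $O(1/r)$ in one period,
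\[
V(Pz)-V(z)=2\pi\,(v'\Phi-v\Phi')(\theta)+O(\e)+o(1)\qquad\text{as }r\to+\infty,
\]
uniformly in $\theta$, in $|\e|\le1$ and in the state of the other oscillator. Hence there are $\e_0,R_0,c,M'>0$ such that, for $|\e|\le\e_0$,
\[
\pm\big(V(P^{\pm1}z)-V(z)\big)\ge c\quad\text{if }r(z)\ge R_0,\qquad\text{and}\qquad|r(Pz)-r(z)|\le M'\quad\text{for all }z.
\]
Take $R_1>R_0+M'R_0\|v\|_\infty/c$, and let $r(z)\ge R_1$ and $V(z)\ge0$. If there were a first $k>0$ with $r(P^kz)<R_0$, then $k\ge(R_1-R_0)/M'$ and
\[
R_0\|v\|_\infty\ge V(P^kz)\ge ck>R_0\|v\|_\infty,
\]
which is absurd. So $\|v\|_\infty\,r(P^kz)\ge V(P^kz)\ge ck$ for all $k\ge0$. If $V(z)\le0$, we argue in the same way with $P^{-1}$ and $-V$. The conclusion follows because $r(t)$ is Lipschitz continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Conditions (a) and (b) are open. To prove density, take $p\in\mathcal P$. After an arbitrarily small perturbation, all the zeros of $\Phi_1$ and $\Phi_2$, if any, are simple. Indeed, by Lemma \ref{lem-fourier}, if $a_i\neq b_i$ we can add any constant to $\Phi_i$ and use Sard's theorem, while if $a_i=b_i$ it suffices to make $\Phi_i\not\equiv0$. If $\Phi_1$ or $\Phi_2$ now has a zero, (a) holds. Otherwise $a_i\neq b_i$ for $i=1,2$, and we take $p^*$ from Lemma \ref{lem-nonzero}, with $\sigma_i$ the sign of $\Phi_i$. The segment joining $p$ to $p^*$ lies in the domain of $\Delta$. The function $s\mapsto\Delta((1-s)p+sp^*)$ is analytic on $[0,1]$ and nonzero at $s=1$, so (b) holds for all small $s>0$.

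Now let $p\in\mathcal G$. In case (a), Theorem \ref{th-zeros} and Lemma \ref{lem-wander} show that, for $|\e|\le\e_0$, almost every point with $r_i\geq R_1$ belongs to $\E$. Since $|\{r_i<R_1\}\cap B_R|=O(R^2)$, we get $d(\e,p)=1$. In case (b), Proposition \ref{prop-weak} and Fatou's lemma give $\lambda(\OO(\e,p))\to1$ along every sequence of nonzero values of $\e$ tending to zero. We conclude by Theorem \ref{th-flux}.
\end{proof}

\begin{remark}
The perturbations used above only involve multiples of $p$ and elements of $\mathcal T_1\times\mathcal T_2$. So $\mathcal G$ is also dense in $C^k$, in $C^\infty$, and in the space of trigonometric polynomials of any fixed degree at least $2\max\{n_1,n_2\}$. The proof of Theorem \ref{th-zeros} uses nothing about the coupling term except its boundedness. It therefore applies to any number of oscillators, with arbitrary small bounded couplings.
\end{remark}

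We now drop the smallness of the coupling.

\begin{Theorem}\label{th-strong}
Fix $\e\neq0$, and let $\mathcal Z$ be the open set of the $p\in\mathcal P$ for which $L_1$ and $L_2$ have no zeros.
\begin{itemize}
\item[(i)] If $p\in\mathcal Z$ and $\Gamma(\e,p)\neq0$, then there is $\rho_0>0$ such that $\E$ has density one in the cone $\mathcal C=\{r_2\ge\rho_0r_1\}$:
\[
\lim_{R\to+\infty}\frac{|\E\cap\mathcal C\cap B_R|}{|\mathcal C\cap B_R|}=1.
\]
In particular, $d(\e,p)>0$.
\item[(ii)] If \eqref{H} holds, then $\Gamma(\e,p)\neq0$ for all $p$ in an open and dense subset of $\mathcal Z$.
\end{itemize}
\end{Theorem}

\begin{proof}
Part (i) follows from Proposition \ref{prop-strong} and Theorem \ref{th-flux}. In (ii), openness is clear. Let $p\in\mathcal Z$. Then $a_i\neq b_i$ for $i=1,2$, for otherwise $L_i$ would have zero mean. Take $p^*$ from Lemma \ref{lem-nonzero}, with $\sigma_i$ the sign of $L_i$. For $t>0$, the resonance functions associated with $(\e,tp^*)$ and with $(\e/t,p^*)$ differ by the factor $t$. So, for large $t$, the components of the former have the signs $\sigma_i$, and by Lemma \ref{lem-GD}
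\[
\Gamma(\e,tp^*)=\Gamma(\e/t,p^*)=(\e/t)^2\Delta(p^*)+O(t^{-3})\neq0.
\]
The segment joining $p$ to $tp^*$ lies in $\mathcal Z$. Along it, $\Gamma$ is analytic and not identically zero, hence nonzero at points arbitrarily close to $p$.
\end{proof}

Our first corollary shows that the bounded case of the scalar alternative does not survive coupling.

\begin{corollary}
Assume \eqref{H} and $a_i\ne b_i$ for $i=1,2$. There is a nonempty open subset of $\mathcal T_1\times\mathcal T_2$ such that, for each $p$ in this set, all the solutions of \eqref{sys} are bounded when $\e=0$, whereas $d(\e,p)\to1$ as $\e\to0$, $\e\neq0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-nonzero}, condition (b) defines a nonempty open subset of $\mathcal T_1\times\mathcal T_2$. For $\e=0$, each equation has a smooth forcing term and a resonance function without zeros, so all its solutions are bounded by Liu's theorem \cite{Liu}. For $\e\neq0$, apply Theorem \ref{th-main}.
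\end{proof}

Weak coupling can also be replaced by strong forcing.

\begin{corollary}
Assume \eqref{H}. For every $\e\neq0$ and $p\in\mathcal G$, we have $d(\e,tp)\to1$ as $t\to+\infty$.
\end{corollary}

\begin{proof}
The resonance functions associated with $(\e,tp)$ and $(\e/t,p)$ are proportional, so $\OO(\e,tp)=\OO(\e/t,p)$. This settles case (b). In case (a), the substitution $x=t\tilde x$ gives a system with forcing $p$ and coupling terms $(\e/t)\phi_i(t\,\cdot)$. These are uniformly small, which is all that the proof of Theorem \ref{th-zeros} requires.
\end{proof}

\begin{remark}\label{rem-rate}
Almost every escaping solution grows at least algebraically along a sequence of times: for almost every $z(0)\in\E$,
\[
\limsup_{t\to\pm\infty}\frac{|z(t)|}{|t|^\alpha}=+\infty\qquad\text{for every }\alpha\in(0,1/4).
\]
Indeed, $\E$ is covered by countably many wandering sets. Let $4<\beta<1/\alpha$. By \eqref{visits}, the function $\sum_l2^{-\beta l}N_{2^l}$ is integrable on each of them, so $N_R(z)=O(R^\beta)$ for almost every $z\in\E$. A bound $|P^kz|=O(|k|^\alpha)$ in either time direction would instead make $N_R(z)$ at least of order $R^{1/\alpha}$.
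\end{remark}

\begin{remark}
The smallness of $\e$ in Theorem \ref{th-zeros} cannot be removed, even if all the zeros of $L$ are nondegenerate. Take $a_i=b_i=\e=1$, $\phi_i(x)=\max\{-1,\min\{x,1\}\}$ and $p_i(t)=A\cos t$, with $0<\pi A<4$. Then
\[
2\pi L_i(\theta)=-\pi A\cos\theta_i+4\cos(\theta_1-\theta_2),
\]
and each $\Phi_i$ has two simple zeros. The zeros of $L$ are the four points at which $\theta_2=-\theta_1$ and $c=\cos\theta_1$ solves $8c^2-\pi Ac-4=0$. At these points, the Jacobian determinant of $2\pi L$ is $\pi A(1-c^2)(16c-\pi A)\ne0$. However, the solutions with $x_1\equiv x_2$ solve $\ddot x+x+\phi_1(x)=A\cos t$, and for $\pi A<4$ all of them are bounded, by a theorem of Ortega \cite{Ort99}. So the system has bounded solutions of arbitrarily large amplitude.
\end{remark}

\end{document}
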